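\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\nuh}{\widehat{\nu_n}(4)}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

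\begin{document}

\title[Boundary effect at every energy level]{Boundary effect on the nodal length at every energy level, and an unrestricted bound for semi-correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nodal length of Gaussian Dirichlet eigenfunctions on the square. Cammarota, Klurman and Wigman found two terms in the expansion of its expectation along a density one sequence of energy levels, and conjectured that no levels need be excluded. We prove their conjecture, with a power saving in the error term. We also determine the variance and the limit law of the nodal length.

The arithmetic input is a bound for the spectral semi-correlations of length four, valid for every lattice circle and optimal up to one logarithm. It follows from the product formula and an identity between positive semi-definite kernels. The analytic input is an optimal bound for the nodal length in a square of wavelength size.
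\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal length and the boundary}

The nodal line of a Laplace eigenfunction on a surface is its zero set. For large eigenvalue $\lambda$, the Random Wave Model predicts a nodal length of $\sqrt{\lambda}/(2\sqrt2)$ per unit area. Berry \cite{Berry} conditioned the model on a boundary condition along a straight line and found a negative secondary term, the \emph{nodal deficiency}. This effect can be tested on true eigenfunctions when the spectrum is highly degenerate, since each eigenspace then carries a rich Gaussian ensemble. This was done for the square in \cite{CKW} and for the hemisphere in \cite{CMW}. The present paper concerns the square, where the answer depends on the arithmetic of the energy level.

\subsection{Arithmetic Random Waves}

Let $S$ be the set of positive integers that are sums of two squares. For $n\in S$ put
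\[
\Ec_n=\{\mu\in\Z^2:\mu_1^2+\mu_2^2=n\},\qquad N_n=|\Ec_n|,\qquad
\nuh=\frac1{N_n}\sum_{\mu\in\Ec_n}\cos4\theta_\mu ,
\]
where $\theta_\mu$ is the argument of $\mu$. Along a generic sequence $\nuh\to0$, but every number in $[-1,1]$ is a limit of $\nuh$ along some sequence with $N_n\to\infty$, see \cite{KKW}.

Arithmetic Random Waves are the Gaussian eigenfunctions on the torus with frequencies in $\Ec_n$. Their expected nodal length has no secondary term \cite{RW}. Krishnapur, Kurlberg and Wigman \cite{KKW} found the variance, and Marinucci, Peccati, Rossi and Wigman \cite{MPRW} the limit law. These results depend on the spectral correlations
\[
\Rc_l(n)=\{(\mu^1,\dots,\mu^l)\in\Ec_n^l:\ \mu^1+\dots+\mu^l=0\}.
\]
A nonzero vector has at most two ordered representations as a sum of two points of a circle. Hence the elements of $\Rc_4(n)$ cancel in pairs, and $|\Rc_4(n)|\le 3N_n^2$. Bombieri and Bourgain \cite{BB} proved $|\Rc_6(n)|\ll N_n^{7/2}$, and Cushman, Demeter and Wu \cite{CDW} lowered the exponent to $3+\varepsilon$. Xie and Zhang \cite[Theorem 1.1]{XZ} recently showed that, for all $n\in S$,
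\begin{equation}\label{eq:XZ}
|\Rc_6(n)|\ll N_n^3 .
\end{equation}

\subsection{Boundary-adapted Arithmetic Random Waves}

From now on $n\in S$ and $N_n\ge8$, and all implied constants are absolute. Let $\Ec_n^+$ consist of the points of $\Ec_n$ with both coordinates positive. Its size $m$ equals $N_n/4-1$ if $n$ is a square, and $N_n/4$ otherwise. The boundary-adapted Arithmetic Random Wave is
\[
f_n(x)=\frac2{\sqrt m}\sum_{\mu\in\Ec_n^+}\xi_\mu\sin(\pi\mu_1x_1)\sin(\pi\mu_2x_2),
\]
with $\xi_\mu$ independent standard Gaussians. It is a Dirichlet eigenfunction on $\Qc=(0,1)^2$ with eigenvalue $\lambda_n=\pi^2n$. Let $\Lc_n=\len(f_n^{-1}(0)\cap\Qc)$.

Cammarota, Klurman and Wigman \cite[Theorem 1.1]{CKW} proved \eqref{eq:main} below, with error $o(1/N_n)$, along a sequence of relative density one in $S$. They conjectured that it holds whenever $N_n\to\infty$. Klurman and Sartori \cite{KS} treated shrinking subdomains, again along a density one sequence. Our main result proves the conjecture.

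\begin{theorem}\label{thm:main}
For every $n\in S$ with $N_n\ge8$,
\begin{equation}\label{eq:main}
\E[\Lc_n]=\frac{\sqrt{\lambda_n}}{2\sqrt2}\left(1-\frac{1+4\nuh}{16N_n}+O\left(\frac{\sqrt{\log N_n}}{N_n^{3/2}}\right)\right).
\end{equation}
The error term is $O(N_n^{-2}\log N_n)$ if the exponent of $2$ in $n$ is odd. It is $O(N_n^{-2})$ along a sequence of relative density one in $S$.
\end{theorem}

The correction term in \eqref{eq:main} is the mean of a random correction, which we also identify. Put
\[
W_n=\frac1{\sqrt m}\sum_{\mu\in\Ec_n^+}(\xi_\mu^2-1)\cos2\theta_\mu .
\]

\begin{theorem}\label{thm:law}
Define the random variable $R_n$ by
\begin{equation}\label{eq:law}
\Lc_n=\frac{\sqrt{\lambda_n}}{2\sqrt2}\left(1+\frac{3-4W_n^2}{16N_n}+R_n\right).
\end{equation}
\begin{enumerate}[a.]
\item We have $|\E[R_n]|\ll N_n^{-3/2}\sqrt{\log N_n}$ and $\var(R_n)\ll N_n^{-3}$. For $N_n$ sufficiently large, also $\var(R_n)\gg N_n^{-3}$.
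\item We have
\[
\var(\Lc_n)=\frac{\lambda_n}{64N_n^2}\left((1+\nuh)^2+O(N_n^{-1/2})\right).
\]
\item If $N_n\to\infty$ and $\nuh\to\eta$, then, in distribution,
\[
N_n\left(\frac{2\sqrt2}{\sqrt{\lambda_n}}\Lc_n-1\right)\longrightarrow\frac3{16}-\frac{1+\eta}4Z^2,
\]
where $Z$ is a standard Gaussian.
\end{enumerate}
\end{theorem}

By part (a), the exponent $3/2$ is sharp for the $L^2$-norm of the remainder in \eqref{eq:law}. It was expected in \cite{CKW} that the fluctuations have order $\sqrt n/N_n$, and so hide the boundary effect in any single sample. Part (c) confirms this order for $\eta>-1$. For $\eta=-1$ the limit is the constant $3/16$, and one sample does reveal the nodal surplus.

\subsection{Spectral semi-correlations}

The following sets were introduced in \cite{CKW} for even $l$.

\begin{definition}
The length-$l$ semi-correlation set is
\[
\Mc_l(n)=\{(\mu^1,\dots,\mu^l)\in\Ec_n^l:\ \mu^1_1+\dots+\mu^l_1=0\}.
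\]
\end{definition}

We also need $l=3$. Unlike $\Rc_3(n)$, the set $\Mc_3(n)$ can be nonempty, as $1+7-8=0$ shows for $n=65$.

For even $l$, cancellation in pairs gives $|\Mc_l(n)|\ge N_n^{l/2}$. A matching upper bound for generic $n$ is \cite[Theorem 1.3]{CKW}, and that paper asks whether it holds for all $n$. Curvature alone gives no saving here, because the abscissas of real points on a circle can form a long arithmetic progression. We answer the question for $l=4$ up to a logarithm.

Let $A_n=\{\mu_1:\mu\in\Ec_n\}$ and $e(x)=e^{2\pi ix}$. Let $\omega_1(n)$ be the number of distinct primes $p\equiv1\pmod 4$ dividing $n$, so that $1\le\omega_1(n)\le\log_2N_n$.

\begin{theorem}[Bound for the number of semi-correlations]\label{thm:semi}
\leavevmode
\begin{enumerate}[a.]
\item For all complex numbers $(z_a)_{a\in A_n}$,
\begin{equation}\label{eq:L4}
\int_0^1\Big|\sum_{a\in A_n}z_ae(ax)\Big|^4dx\ll\omega_1(n)\Big(\sum_{a\in A_n}|z_a|^2\Big)^2 .
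\end{equation}
In particular, $|\Mc_4(n)|\ll\omega_1(n)N_n^2$ and $|\Mc_3(n)|\ll\omega_1(n)^{1/2}N_n^{3/2}$.
\item If the exponent of $2$ in $n$ is odd, then $\Mc_3(n)$ is empty.
\item Along a sequence of relative density one in $S$, the set $\Mc_3(n)$ is empty and $|\Mc_4(n)|\ll N_n^2$.
\end{enumerate}
\end{theorem}

The explicit error term in \cite[Theorem 1.4]{CKW} contains $N_n^{2-l}|\Mc_l(n)|$, which is at least $1$ for $l=4$. We therefore also need a sharper reduction to semi-correlations.

\begin{theorem}[Explicit version of Theorem \ref{thm:main}]\label{thm:expl}
We have
\[
\E[\Lc_n]=\frac{\sqrt{\lambda_n}}{2\sqrt2}\left(1-\frac{1+4\nuh}{16N_n}+O\left(\frac{|\Mc_3(n)|}{N_n^3}+\frac{|\Mc_4(n)|}{N_n^4}\right)\right).
\]
\end{theorem}

Theorem \ref{thm:main} follows by inserting Theorem \ref{thm:semi} into Theorem \ref{thm:expl}. An error $O(N_n^{-2})$ for all $n$ would follow from $|\Mc_3(n)|\ll N_n$ and $|\Mc_4(n)|\ll N_n^2$. We do not prove these two bounds, nor the optimal bound for longer semi-correlations.

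The estimate \eqref{eq:XZ} is used only in Theorem \ref{thm:law}. With the bound of \cite{BB} in its place, our proof gives $\var(R_n)\ll N_n^{-5/2}$. This still yields part (c), and part (b) with error $O(N_n^{-1/4})$.

\section{Outline of the paper}

We write $N=N_n$. For a random variable $X$ we put $\|X\|=\E[X^2]^{1/2}$, and for a matrix $\Gamma$ we denote its operator norm by $|\Gamma|$. For $D\subseteq\Qc$ let
\[
L(D)=\frac{2\sqrt2}{\sqrt{\lambda_n}}\len(f_n^{-1}(0)\cap D).
\]

\subsection{Outline of the proof of Theorem \ref{thm:expl}}

As in \cite{RW,CKW}, we expand the Kac-Rice density outside a singular set made of small squares. The new step is Proposition \ref{prop:square}.

\subsubsection{The joint distribution of $f_n$ and its gradient}

Let
\[
Y(x)=(Y_0,Y_1,Y_2)(x)=\big(f_n(x),\sqrt{2/\lambda_n}\,\nabla f_n(x)\big)=\sum_{\mu\in\Ec_n^+}\xi_\mu Y^\mu(x).
\]
The $Y^\mu$ are deterministic. Each of their components is a linear combination of the four functions $e^{\pi i(\pm\mu_1x_1\pm\mu_2x_2)}$, with coefficients $O(N^{-1/2})$. Write the covariance matrix of $Y(x)$ as $I_3+\Gamma(x)$, and put
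\[
\rho(x,y)=\max_{i,j}|\E[Y_i(x)Y_j(y)]| .
\]
Both $\Gamma$ and $\rho$ are $O(1)$, with Lipschitz constants $O(\sqrt n)$.

\subsubsection{Singular set}

Fix a small absolute constant $\epsilon_0\in(0,1/4]$, specified in \S\ref{sec:law}. Partition $\Qc$ into equal squares of side $1/\lceil C\sqrt n\rceil$, called \emph{cells}. Here $C\ge1$ is fixed so large that $\Gamma$ varies by at most $\epsilon_0/2$ on each cell, and $\rho$ by at most $\epsilon_0/2$ on each product of two cells.

A cell is \emph{singular} if $|\Gamma|>\epsilon_0$ somewhere in it. Let $\Qc_s$ be the union of the singular cells, and $G=\Qc\setminus\Qc_s$. Thus
\begin{equation}\label{eq:sing}
|\Gamma|\le\epsilon_0\ \text{ on }G,\qquad |\Gamma|\ge\epsilon_0/2\ \text{ on }\Qc_s .
\end{equation}

\begin{proposition}[Bound for a small square]\label{prop:square}
If $Q\subseteq\Qc$ is an axis-parallel square of side $\delta\le n^{-1/2}$, then $\|\len(f_n^{-1}(0)\cap Q)\|\ll\delta$.
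\end{proposition}

For $\delta\asymp n^{-1/2}$, the bound in \cite[Proposition 2.5]{CKW} for the first moment is $O(N^2\delta)$, and $O(\delta)$ is conjectured there. A deterministic bound $O(N\delta)$ is used in \cite{KS}. By Proposition \ref{prop:square} and the triangle inequality,
\begin{equation}\label{eq:cells}
\|L(D)\|\ll\meas(D)\quad\text{for every union of cells }D .
\end{equation}
In particular, by \eqref{eq:sing},
\begin{equation}\label{eq:singL}
\|L(\Qc_s)\|\ll\int_\Qc|\Gamma(x)|^4dx .
\end{equation}

\subsubsection{The Kac-Rice formula}

Let $F$ be a smooth Gaussian field on an open planar set, not necessarily centred, such that $(F(x),\nabla F(x))$ has a density $p_x$ for each $x$. The Kac-Rice formula \cite[Theorem 6.8 and Proposition 6.11]{AW} states that the expected nodal length of $F$ in a Borel set $D$ is $\int_D\int_{\R^2}|z|\,p_x(0,z)\,dz\,dx$.

For a symmetric matrix $\Gamma$ with $|\Gamma|\le1/2$, let $\varphi_\Gamma$ be the centred Gaussian density on $\R^3$ with covariance $I_3+\Gamma$, and put
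\[
\Psi(\Gamma,u)=2\int_{\R^2}|z|\,\varphi_\Gamma((0,z)-u)\,dz .
\]
For $\zeta\in\R^{\Ec_n^+}$ let $Y(x;\zeta)=\sum_\mu\zeta_\mu Y^\mu(x)$, and regard $L(D)$ as a function of $\xi=(\xi_\mu)$. For a union of cells $D\subseteq G$ we obtain
\begin{equation}\label{eq:KR}
\E[L(D)(\xi+\zeta)]=\int_D\Psi(\Gamma(x),Y(x;\zeta))\,dx .
\end{equation}
The shift $\zeta$ is needed only for Theorem \ref{thm:law}.

\subsubsection{Perturbative analysis}

Let $T_j$ be the homogeneous term of degree $j$ in the Taylor expansion of $\Gamma\mapsto\Psi(\Gamma,0)$ at $0$.

\begin{lemma}\label{lem:moments}
We have $T_0=1$, and the following hold, with all integrals over $\Qc$.
\begin{enumerate}[a.]
\item $\int\Gamma=0$, $\ \int|\Gamma|^2\ll N^{-1}$, and $\int|\Gamma|^4\ll N^{-4}|\Mc_4(n)|$.
\item $\int T_2(\Gamma)=-(1+4\nuh)/(16N)+O(N^{-2})$.
\item $\int T_3(\Gamma)=O(N^{-2}+N^{-3}|\Mc_3(n)|)$.
\end{enumerate}
\end{lemma}

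\begin{proof}[Proof of Theorem \ref{thm:expl} assuming Proposition \ref{prop:square} and Lemma \ref{lem:moments}]
Let $T=T_0+\dots+T_3$. On $G$ we have $\Psi(\Gamma,0)=T(\Gamma)+O(|\Gamma|^4)$. On $\Qc_s$ we have $|T(\Gamma)|\ll1\ll|\Gamma|^4$. So \eqref{eq:singL} and \eqref{eq:KR} give
\[
\E[L(\Qc)]=\int_\Qc T(\Gamma(x))\,dx+O\Big(\int_\Qc|\Gamma(x)|^4dx\Big).
\]
Now apply Lemma \ref{lem:moments}, noting that $|\Mc_4(n)|\ge N^2$.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{thm:semi}}

Consider a solution of $a_1+a_2+a_3+a_4=0$ in $A_n$ in which no two terms cancel. We apply the product formula to $(1-t)/(1+t)$, where $t$ is the product of the tangents of the four half-angles. A local identity turns the result into
\[
\Theta+\Delta_{12|34}+\Delta_{13|24}+\Delta_{14|23}=O(1).
\]
Here $\Theta$ comes from the primes dividing $n$, and $\Delta_{ij|kl}$ is a positive semi-definite kernel on the pairs with a given sum $a_i+a_j$. When we sum over all solutions against suitable signs, every term on the left is nonnegative, apart from the cost of restoring the solutions that cancel in pairs. We choose the signs so that the largest prime power dividing $n$ contributes a large multiple of the number of solutions.

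The use of the product formula together with positivity is classical, as in Mumford's gap principle \cite{Mu} and, for lattice points on circles, in \cite{CC}. The new ingredient is the identity of Lemma \ref{lem:local}.

\medskip
Proposition \ref{prop:square} is proved in \S\ref{sec:square}, Lemma \ref{lem:moments} in \S\ref{sec:moments}, and Theorem \ref{thm:law} in \S\ref{sec:law}. The proof of Theorem \ref{thm:semi} in \S\ref{sec:semi} is independent of these sections. Two computations are deferred to the appendices.

\section{Proof of Proposition \ref{prop:square}: the nodal length in a small square}\label{sec:square}

\begin{proof}
Write $Q=J_1\times J_2$, and let $x^0$ be the left endpoint of $J_1$. Let $Z_1(x_2)$ be the number of zeros of $f_n(\cdot,x_2)$ in $J_1$, and define $Z_2(x_1)$ symmetrically. Almost surely the nodal set is a finite union of analytic arcs and points. The length of an arc is at most the sum of the total variations of its two coordinates, so
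\[
\len(f_n^{-1}(0)\cap Q)\le\int_{J_2}Z_1(x_2)\,dx_2+\int_{J_1}Z_2(x_1)\,dx_1 .
\]
By Minkowski's inequality and symmetry, it suffices to show $\|Z_1(x_2)\|\ll1$ for irrational $x_2$.

Consider the entire function $F(z)=f_n(x^0+z/\sqrt n,x_2)$. It has the form
\[
F(z)=\sum_{\mu\in\Ec_n^+}\xi_\mu\Big(u_\mu\cos\tau_\mu z+u'_\mu\frac{\sin\tau_\mu z}{\tau_\mu}\Big),\qquad \tau_\mu=\frac{\pi\mu_1}{\sqrt n}\in(0,\pi],
\]
with deterministic real $u_\mu,u'_\mu$. Since $x_2$ is irrational, $\sigma^2=\sum_\mu(u_\mu^2+(u'_\mu)^2)$ is positive. By independence, $\E[|F(z)|^2]\ll\sigma^2$ for complex $|z|\le3$.

The Gram matrix of $\cos\tau z$ and $\tau^{-1}\sin\tau z$ in $L^2[0,1]$ is continuous and positive definite for $\tau\in[0,\pi]$, the two functions being $1$ and $z$ at $\tau=0$. By compactness, $\int_0^1\E[F(z)^2]\,dz\gg\sigma^2$. Hence there is a deterministic $z_0\in[0,1]$ such that the centred Gaussian $F(z_0)/\sigma$ has variance $\asymp1$.

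The zeros counted by $Z_1(x_2)$ correspond to points of $[0,1]$, which lie within distance $1$ of $z_0$. Jensen's formula and the inequality $\log y\le y$ give
\[
Z_1(x_2)\log2\le\int_0^1\frac{|F(z_0+2e(\vartheta))|}{\sigma}\,d\vartheta+\left|\log\frac{|F(z_0)|}{\sigma}\right| .
\]
Both terms on the right have bounded second moment.
\end{proof}

\section{Proof of Lemma \ref{lem:moments}: the correction term and the error terms}\label{sec:moments}

\begin{proof}
Let $\langle\cdot\rangle$ denote the average over $\mu\in\Ec_n^+$. Put $\alpha=\cos\theta_\mu$, $\beta=\sin\theta_\mu$, $C_j=\cos2\pi\mu_jx_j$ and $S_j=\sin2\pi\mu_jx_j$. Interchanging the coordinates shows that $\langle\alpha^2\rangle=\langle\beta^2\rangle=1/2$. The double angle formulas then give
\begin{align*}
\Gamma_{00}&=\langle-C_1-C_2+C_1C_2\rangle,&\Gamma_{12}&=2\langle\alpha\beta S_1S_2\rangle,\\
\Gamma_{11}&=2\langle\alpha^2(C_1-C_2-C_1C_2)\rangle,&\Gamma_{01}&=\sqrt2\langle\alpha S_1(1-C_2)\rangle,\\
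\Gamma_{22}&=2\langle\beta^2(C_2-C_1-C_1C_2)\rangle,&\Gamma_{02}&=\sqrt2\langle\beta S_2(1-C_1)\rangle .
\end{align*}
So each entry is a linear combination, with coefficients $O(1/N)$, of the distinct nonconstant characters
\begin{equation}\label{eq:chars}
e(\sigma_1\mu_1x_1+\sigma_2\mu_2x_2),\qquad\mu\in\Ec_n^+,\quad\sigma\in\{0,\pm1\}^2\setminus\{0\}.
\end{equation}

(a) The first two claims follow by orthogonality. For the third, split an entry into eight sums according to $\sigma$. The fourth moment of each sum is $O(N^{-4}|\Mc_4(n)|)$, because $\sigma_1\ne0$ or $\sigma_2\ne0$.

(b) Let $\Gamma'=(\Gamma_{ij})_{i,j\in\{1,2\}}$ and $\gamma=(\Gamma_{01},\Gamma_{02})^t$. Conditionally on $Y_0=0$, the vector $(Y_1,Y_2)$ has covariance $I_2+B$, where $B=\Gamma'-\gamma\gamma^t/(1+\Gamma_{00})$. Use $|z|=\frac14\int_{|y|=1}|z\cdot y|\,dy$, with $dy$ denoting arc length. This gives
\begin{align*}
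\Psi(\Gamma,0)&=(1+\Gamma_{00})^{-1/2}\frac1{2\pi}\int_{|y|=1}\sqrt{1+y^tBy}\,dy\\
&=(1+\Gamma_{00})^{-1/2}\Big(1+\frac{\tr B}4-\frac{\tr(B^2)}{32}-\frac{(\tr B)^2}{64}+O(|B|^3)\Big).
\end{align*}
Hence $T_0=1$ and
\[
T_2(\Gamma)=\frac38\Gamma_{00}^2-\frac18\Gamma_{00}\tr\Gamma'-\frac14|\gamma|^2-\frac1{32}\tr({\Gamma'}^2)-\frac1{64}(\tr\Gamma')^2 .
\]

As $\mu$ varies, the functions $C_j,S_j$ and their products displayed above are pairwise orthogonal on $\Qc$. The single factors have squared norm $1/2$, and the products $1/4$. With $\nu=\langle\cos4\theta_\mu\rangle$ we have $\langle\alpha^2\beta^2\rangle=(1-\nu)/8$ and $\langle\alpha^4+\beta^4\rangle=(3+\nu)/4$. Therefore
\begin{gather*}
\int\Gamma_{00}^2=\frac5{4m},\qquad\int\Gamma_{00}\tr\Gamma'=-\frac1{2m},\qquad\int|\gamma|^2=\frac3{2m},\\
\int\tr({\Gamma'}^2)=\frac{4+\nu}m,\qquad\int(\tr\Gamma')^2=\frac{3+2\nu}m .
\end{gather*}
Thus $\int T_2(\Gamma)=-(1+4\nu)/(64m)$. Finally, $4m=N+O(1)$ and $\nu=\nuh+O(1/N)$.

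(c) By \eqref{eq:chars}, the integral of a product of three entries is $O(N^{-3})$ times the number of solutions of
\[
\sum_{j=1}^3\sigma_1^j\mu_1^j=0,\qquad\sum_{j=1}^3\sigma_2^j\mu_2^j=0 .
\]
There are $O(|\Mc_3(n)|)$ solutions in which one of the equations has three nonzero terms. In any other solution, each equation has two nonzero terms or none, and each $\mu^j$ occurs in some equation. A point of $\Ec_n^+$ is determined by either coordinate, so $\mu^1=\mu^2=\mu^3$. This leaves $O(N)$ solutions.
\end{proof}

\section{Proof of Theorem \ref{thm:law}: fluctuations of the nodal length}\label{sec:law}

As on the torus \cite{MPRW}, the fourth Wiener chaos dominates. The higher chaoses are treated by splitting into pairs of cells, as in \cite{PR}. The additional task is to control the lack of stationarity.

\subsection{The chaos expansion}

Let $H_k$ be the monic Hermite polynomials for the standard Gaussian measure. For a polynomial $P(\zeta)$, let $P^\sharp$ be the random variable obtained by replacing each monomial $\prod\zeta_\mu^{k_\mu}$ with $\prod H_{k_\mu}(\xi_\mu)$. For square integrable $X=X(\xi)$ we have
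\[
\E[X(\xi+\zeta)]=\E[Xe^{\zeta\cdot\xi-|\zeta|^2/2}].
\]
By the generating function of the $H_k$, the projection $X[q]$ of $X$ on the $q$-th chaos is $P_q^\sharp$, where $P_q$ is the part of degree $q$ of this function of $\zeta$.

The function $\Psi(\Gamma,u)$ is even and entire in $u$. Write it as $\sum_q\Psi_q(\Gamma,u)$, with $\Psi_q$ homogeneous of even degree $q$ in $u$. By \eqref{eq:KR}, for a union of cells $D\subseteq G$,
\[
L(D)[q]=\int_D\Psi_q(\Gamma(x),Y(x;\zeta))^\sharp\,dx .
\]
Let $|P|_1$ be the sum of the moduli of the coefficients of $P$. If $P,P'$ are forms of degree $q$ in three variables, Wick's formula gives
\begin{equation}\label{eq:Wick}
\big|\E[P(Y(x;\zeta))^\sharp P'(Y(y;\zeta))^\sharp]\big|\le q!\,|P|_1|P'|_1\,\rho(x,y)^q .
\end{equation}
For $u\in\C^3$ and $|\Gamma|\le1/2$ we have $|\Psi(\Gamma,u)|\ll e^{O(|u|^2)}$. Cauchy's estimate on the polydisc of radius $\sqrt q$ then gives $q!\,|\Psi_q(\Gamma,\cdot)|_1^2\le C_*^q$ for $q\ge1$, with an absolute $C_*\ge2$. We fix $\epsilon_0=1/(2C_*)$.

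For fixed $x$, each function $y\mapsto\E[Y_i(x)Y_j(y)]$ is a linear combination of the $e^{\pi i\mu\cdot y}$, $\mu\in\Ec_n$, with coefficients $O(1/N)$. Integrating its powers over $[0,2]^2$ yields
\begin{equation}\label{eq:rho}
\sup_x\int_\Qc\rho(x,y)^ldy\ll N^{-l}|\Rc_l(n)|\ll N^{-l/2},\qquad l=4,6,
\end{equation}
where \eqref{eq:XZ} is used for $l=6$.

The main terms are given by the next lemma, proved in Appendix \ref{app:quartic}.

\begin{lemma}\label{lem:quartic}
Let $U(\zeta)=m^{-1/2}\sum_\mu\zeta_\mu^2\cos2\theta_\mu$. Then
\[
\int_\Qc\Psi_2(0,Y(x;\zeta))\,dx=0,\qquad
\int_\Qc\Psi_4(0,Y(x;\zeta))\,dx=\frac1{64m^2}\sum_\mu\zeta_\mu^4-\frac{U(\zeta)^2}{16m}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:law}}

\begin{proof}
\emph{Chaoses of order at least six.} Let $\Pi$ be the projection on these chaoses, and let $Q,Q'\subseteq G$ be cells. We claim that
\[
|\E[\Pi L(Q)\cdot\Pi L(Q')]|\ll\iint_{Q\times Q'}\rho^6 .
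\]
If $\rho\le\epsilon_0$ on $Q\times Q'$, this follows by summing \eqref{eq:Wick} over $q\ge6$. Otherwise $\rho\ge\epsilon_0/2$ throughout $Q\times Q'$, and it follows from the Cauchy-Schwarz inequality and \eqref{eq:cells}. Summing over the cells and using \eqref{eq:rho}, we get $\|\Pi L(G)\|\ll N^{-3/2}$.

\emph{Chaoses of order two and four.} For $q=2,4$ put
\[
X_q=L(G)[q]-\int_\Qc\Psi_q(0,Y(x;\zeta))^\sharp\,dx .
\]
This is a sum of $O(1)$ terms of the form
\begin{equation}\label{eq:pert}
\int_\Qc g(x)\big(Y_{i_1}(x;\zeta)\cdots Y_{i_q}(x;\zeta)\big)^\sharp\,dx,
\end{equation}
where $g(x)$ is a coefficient of $\mathbf 1_G(x)\Psi_q(\Gamma(x),\cdot)-\Psi_q(0,\cdot)$. The coefficients of $\Psi_q$ are smooth in $\Gamma$. Together with \eqref{eq:sing}, this shows that on all of $\Qc$ the function $g$ equals a fixed linear form in $\Gamma(x)$ plus $O(|\Gamma(x)|^2)$. By Lemma \ref{lem:moments}(a),
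\begin{equation}\label{eq:g}
\int_\Qc g^2\ll N^{-1},\qquad\Big|\int_\Qc g\Big|\ll N^{-1}.
\end{equation}
For $q=4$, by \eqref{eq:Wick} and \eqref{eq:rho}, the second moment of \eqref{eq:pert} is
\[
\ll\iint(g(x)^2+g(y)^2)\rho(x,y)^4\,dx\,dy\ll N^{-3}.
\]
For $q=2$, put $\widehat g(k)=\int_\Qc g(x)e^{\pi ik\cdot x}dx$. The second moment of \eqref{eq:pert} is at most
\[
2\sum_{\mu,\mu'\in\Ec_n^+}\Big|\int gY^\mu_{i_1}Y^{\mu'}_{i_2}\Big|^2
\ll\frac1{N^2}\sum_{\mu,\mu'\in\Ec_n}|\widehat g(\mu+\mu')|^2
\ll\frac1{N^2}\int g^2+\frac{|\widehat g(0)|^2}N\ll N^{-3}.
\]
Here we used Bessel's inequality, and the fact that each nonzero value of $\mu+\mu'$ occurs at most twice. Hence $\|X_2\|+\|X_4\|\ll N^{-3/2}$.

\emph{Part (a).} Since $H_2^2=H_4+4H_2+2$,
\begin{equation}\label{eq:W}
W_n^2=(U^2)^\sharp+\frac4m\sum_\mu H_2(\xi_\mu)\cos^22\theta_\mu+\E[W_n^2],
\end{equation}
and $\E[W_n^2]=1+\nuh+O(1/N)$. The bound for $\E[R_n]$ now follows from Theorem \ref{thm:main}.

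Let $R'=L(G)+W_n^2/(16m)$. By \eqref{eq:singL}, Lemma \ref{lem:moments}(a) and Theorem \ref{thm:semi}(a), we have $\|L(\Qc_s)\|\ll N^{-2}\log N$. Also $\|W_n^2\|\ll1$ and $4m=N+O(1)$. So $R_n-R'$ has standard deviation $O(N^{-2}\log N)$, and it suffices to estimate $\var(R')$. By Lemma \ref{lem:quartic} and \eqref{eq:W},
\[
R'[2]=X_2+\frac1{4m^2}\sum_\mu H_2(\xi_\mu)\cos^22\theta_\mu,\qquad
R'[4]=X_4+\frac1{64m^2}\sum_\mu H_4(\xi_\mu),
\]
and $\Pi R'=\Pi L(G)$. All three have norm $O(N^{-3/2})$, which proves the upper bound.

By \eqref{eq:pert} and \eqref{eq:g}, the coefficient of $H_4(\xi_\mu)$ in $X_4$ is $O(N^{-5/2})$. For large $N$, each of the $m$ orthogonal variables $H_4(\xi_\mu)$ therefore has coefficient $\gg N^{-2}$ in $R'$. This proves the lower bound.

\emph{Parts (b) and (c).} The variable $W_n$ is a sum of independent centred terms whose fourth moments add up to $O(1/N)$. Hence $\var(W_n^2)=2(1+\nuh)^2+O(1/N)$. By Lyapunov's theorem, $W_n\to\sqrt{1+\eta}\,Z$ in distribution when $\nuh\to\eta>-1$. For $\eta=-1$ the same holds because $\E[W_n^2]\to0$. Both parts now follow from (a) and \eqref{eq:law}.
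\end{proof}

\section{Proof of Theorem \ref{thm:semi}: semi-correlations of length three and four}\label{sec:semi}

\subsection{A local identity}

Let $K$ be a field containing $i=\sqrt{-1}$. Let $v$ be a valuation of $K$ with values in an ordered abelian group, such that $v(2)=0$. We write $x\equiv y$ if $v(x-y)>0$. In the value group put
\[
x^+=\max(x,0),\qquad x\diamond y=\sgn(x)\sgn(y)\min(|x|,|y|).
\]
For $t\in K\setminus\{0,\pm1\}$ let
\[
\ell(t)=v\Big(\frac{1-t}{1+t}\Big).
\]
Then $\ell(t)$ is positive if $t\equiv1$, negative if $t\equiv-1$, and zero otherwise. Moreover,
\begin{equation}\label{eq:ell}
\ell(1/t)=\ell(t),\qquad|\ell(t)|=v(t^{-1}-t)^+ .
\end{equation}
To a point $(c,s)\in K^2$ with $c^2+s^2=1$ and $s\ne0$ we attach
\[
t=\frac s{1+c}=\frac{1-c}s,\qquad h=(-v(c))^+,\qquad
\epsilon=\begin{cases}\pm1&\text{if }t\equiv\pm i,\\0&\text{otherwise.}\end{cases}
\]
Since $1+t^2=2/(1+c)$, we have $\epsilon\ne0$ exactly when $h>0$. In that case $v(s)=-h$, while $v(s)\ge0$ if $h=0$. For two such points,
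\begin{equation}\label{eq:pair}
\frac1{t_1t_2}-t_1t_2=\frac{2(c_1+c_2)}{s_1s_2}.
\end{equation}

Call four such points \emph{admissible} if $c_1+c_2+c_3+c_4=0$ and no two of the $c_j$ have sum zero. Then
\begin{equation}\label{eq:four}
\frac1{t_1t_2t_3t_4}-t_1t_2t_3t_4=\frac{\prod(1+c_j)-\prod(1-c_j)}{s_1s_2s_3s_4}=\frac{2(c_1+c_2)(c_1+c_3)(c_1+c_4)}{s_1s_2s_3s_4},
\end{equation}
which is nonzero. Below, $\sum_{ij|kl}$ runs over the three splittings of $\{1,2,3,4\}$ into two pairs. The following lemma is proved in Appendix \ref{app:local}.

\begin{lemma}\label{lem:local}
For four admissible points,
\[
\ell(t_1t_2t_3t_4)=\sum_{ij|kl}\ell(t_it_j)\diamond\ell(t_kt_l)-2\epsilon_1\epsilon_2\epsilon_3\epsilon_4\min_jh_j .
\]
\end{lemma}

At the places above $2$ and $\infty$, an approximate identity suffices.

\begin{lemma}\label{lem:approx}
Let $K$ be $\C$ or $\overline{\Q}_2$ with its usual absolute value, and define $\ell$ using $v=-\log|\cdot|$. For four admissible points with all $|c_j|\le2$,
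\[
\ell(t_1t_2t_3t_4)=\sum_{ij|kl}\ell(t_it_j)\diamond\ell(t_kt_l)+O(1).
\]
\end{lemma}

\begin{proof}
Suppose that the modulus of the error tends to infinity along a sequence of admissible quadruples. Let ${}^*K$ and ${}^*\R$ be the ultrapowers with respect to a nonprincipal ultrafilter on the index set. The bounded elements form a convex subgroup of ${}^*\R$, so the quotient $\Lambda$ is an ordered abelian group.

Since $|x+y|\le2\max(|x|,|y|)$, the function $-\log|\cdot|$ induces a valuation $v$ of the field ${}^*K$ with values in $\Lambda$, and $v(2)=0$. Our sequence defines four admissible points over ${}^*K$ with all $h_j=0$. The quotient map to $\Lambda$ respects $\diamond$, because $2(x\diamond y)=|x+y|-|x-y|$. By Lemma \ref{lem:local}, the sequence of errors has image $0$ in $\Lambda$. So it is bounded on an infinite set of indices, a contradiction.
\end{proof}

\subsection{The product formula and positivity}

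Call $n$ \emph{reduced} if $4\nmid n$ and no prime $q\equiv3\pmod4$ divides $n$. Let $p^r$ be the largest prime power dividing $n$, and put
\[
A_n'=\{a\in A_n:\ \ord_p(a)\le r/4\}.
\]

\begin{proposition}\label{prop:energy}
There is an absolute constant $C_0>2$ with the following property. If $n$ is reduced and $p^r\ge C_0$, then every even function $\psi:A_n'\to[0,\infty)$ satisfies
\[
E(\psi):=\sum_{a_1+a_2+a_3+a_4=0}\ \prod_{j=1}^4\psi(a_j)\ll\omega_1(n)\Big(\sum_a\psi(a)^2\Big)^2 .
\]
\end{proposition}

\begin{proof}
Let $K=\Q(\sqrt n,i)$. For a place $w$ of $K$, let $|\cdot|_w$ extend the usual real or $q$-adic absolute value of $\Q$, and put $v_w=-\log|\cdot|_w$. Let $\kappa_w\ge1/4$ be the local degree at $w$ divided by $[K:\Q]$. The $\kappa_w$ above each place of $\Q$ sum to $1$, and the product formula reads $\sum_w\kappa_wv_w(x)=0$ for $x\in K^\times$. Call $w$ \emph{odd} if it lies above an odd prime.

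For $a\in A_n'$ we have $a^2\ne n$, so $b=\sqrt{n-a^2}$ is a positive integer. Attach to $a$ the point $(c,s)=(a,b)/\sqrt n$. This defines $t(a)$, and also $h_w(a)$ and $\epsilon_w(a)$ for odd $w$. At the other places set $h_w=\epsilon_w=0$. For $a+a'\ne0$ put $\ell_w(a,a')=\ell_w(t(a)t(a'))$. Since $t(-a)=1/t(a)$,
\begin{equation}\label{eq:parity}
h_w(-a)=h_w(a),\qquad\epsilon_w(-a)=-\epsilon_w(a),\qquad\ell_w(-a,-a')=\ell_w(a,a').
\end{equation}

Let $V$ be the set of $\ab=(a_1,\dots,a_4)\in(A_n')^4$ with sum zero. Let $V'\subseteq V$ be the subset where $a_1+a_2\ne0$, and $V^*\subseteq V'$ the subset where no two entries have sum zero. Define
\begin{align*}
\Theta_w(\ab)&=\min_jh_w(a_j)\prod_j\epsilon_w(a_j)&&(\ab\in V),\\
\Delta_w(\ab)&=\ell_w(a_1,a_2)\diamond\ell_w(a_3,a_4)-\Theta_w(\ab)&&(\ab\in V'),
\end{align*}
and put $\Theta=\sum_w\kappa_w\Theta_w$ and $\Delta=\sum_w\kappa_w\Delta_w$.

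\emph{Step 1: the global identity.} Let $\ab\in V^*$. Apply Lemma \ref{lem:local} at the odd places. At the other places $|c_j|_w\le\sqrt2$, because $4\nmid n$, so Lemma \ref{lem:approx} applies. By the product formula $\sum_w\kappa_w\ell_w(t_1t_2t_3t_4)=0$. Hence
\begin{equation}\label{eq:global}
\Theta(\ab)+\Delta(a_1,a_2,a_3,a_4)+\Delta(a_1,a_3,a_2,a_4)+\Delta(a_1,a_4,a_2,a_3)=O(1).
\end{equation}

\emph{Step 2: the size of the kernels.} Since $a$ is an integer, $\sum_w\kappa_wh_w(a)\le\frac12\log n$. For $a+a'\ne0$, the half-angle formulas give
\[
\Big(\frac{1-t(a)t(a')}{1+t(a)t(a')}\Big)^2=\frac{n+aa'-bb'}{n+aa'+bb'}.
\]
This is a ratio of positive integers not exceeding $2n$, so $\sum_w\kappa_w|\ell_w(a,a')|\le\log 2n$. Consequently,
\begin{equation}\label{eq:size}
|\Theta|\ll\log n\ \text{ on }V,\qquad|\Delta|\ll\log n\ \text{ on }V'.
\end{equation}

\emph{Step 3: positivity of $\Delta$.} Fix a place $w$ and an integer $z\ne0$. Consider the pairs $P=(a_1,a_2)\in(A_n')^2$ with $a_1+a_2=z$. We claim that the kernel $(P,P')\mapsto\Delta_w(P,-P')$ is positive semi-definite. The kernel $\diamond$ on $\R$ is positive semi-definite, since
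\[
x\diamond y=\int_0^\infty\sgn(x)\mathbf 1_{|x|>\tau}\cdot\sgn(y)\mathbf 1_{|y|>\tau}\,d\tau .
\]
With \eqref{eq:parity}, this proves the claim when $w$ is not odd.

Let $w$ be odd, and drop it from the notation. Put
\[
\gamma=v(z/\sqrt n),\qquad h(P)=\min(h_1,h_2),\qquad d(P)=|\ell(P)|-h(P).
\]
We show that
\begin{equation}\label{eq:d}
0\le d(P)\le(h(P)+\gamma)^+,\quad\text{with equality on the right if }h(P)>0 .
\end{equation}
Suppose first that $h(P)>0$. Then $t_1t_2\equiv-\epsilon_1\epsilon_2$, so $\sgn\ell(P)=-\epsilon_1\epsilon_2$. By \eqref{eq:ell} and \eqref{eq:pair}, $d(P)=\gamma+\max(h_1,h_2)$. By the ultrametric inequality this is nonnegative, and it vanishes if $h_1\ne h_2$. This gives \eqref{eq:d}. If exactly one of $h_1,h_2$ is positive, then $(t_1t_2)^2\not\equiv1$, and $d(P)=0$. If $h_1=h_2=0$, then $v(s_1s_2)\ge0$, and \eqref{eq:pair} gives $d(P)=|\ell(P)|\le\gamma^+$.

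By \eqref{eq:d}, $h(P)<h(P')$ implies $d(P)\le d(P')$. Therefore
\[
\min(|\ell(P)|,|\ell(P')|)=\min(h(P),h(P'))+\min(d(P),d(P')).
\]
Write $\sigma=\sgn\ell$. By the sign computed above and \eqref{eq:parity},
\[
\Theta_w(P,-P')=\sigma(P)\sigma(P')\min(h(P),h(P')).
\]
Subtracting, we get $\Delta_w(P,-P')=(\sigma(P)d(P))\diamond(\sigma(P')d(P'))$, which proves the claim.

\emph{Step 4: the choice of signs.} Fix a place $w_0$ above $p$. It is odd, since $4\nmid n$ and $C_0>2$. For $a\in A_n'$ we have $h_{w_0}(a)\ge\frac14\log p^r$, and so $\epsilon_{w_0}(a)=\pm1$. Put
\[
\phi=\epsilon_{w_0}\psi,\qquad\Phi(\ab)=\prod_j\phi(a_j).
\]
As $\phi$ is odd, $\Phi(P,-P')=\phi(a_1)\phi(a_2)\cdot\phi(a_1')\phi(a_2')$. Step 3, summed over $z$ and $w$, gives
\begin{equation}\label{eq:posD}
\sum_{V'}\Phi\Delta\ge0 .
\end{equation}
Next, for each $w$,
\[
\sum_V\Phi\Theta_w=\int_0^\infty\int_0^1\Big(\sum_{a:\,h_w(a)>\tau}\phi(a)\epsilon_w(a)e(ax)\Big)^4dx\,d\tau .
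\]
The innermost sum is real by \eqref{eq:parity}, so the integrand is nonnegative. For $w=w_0$ and $\tau<\frac14\log p^r$, the integral over $x$ equals $E(\psi)$. Hence
\begin{equation}\label{eq:posT}
\sum_V\Phi\Theta\ge\frac{\log p^r}{16}E(\psi).
\end{equation}

\emph{Step 5: conclusion.} Multiply \eqref{eq:global} by $\Phi$ and sum over $V^*$. Both $\Phi$ and $V^*$ are invariant under permutations, so
\[
\sum_{V^*}\Phi\,(\Theta+3\Delta)=O(E(\psi)).
\]
The quadruples in $V\setminus V^*$ cancel in pairs, so their total weight $|\Phi|$ is at most $3(\sum\psi^2)^2$. By \eqref{eq:size}, \eqref{eq:posD} and \eqref{eq:posT},
\[
\frac{\log p^r}{16}E(\psi)\le\sum_V\Phi\Theta+3\sum_{V'}\Phi\Delta\ll E(\psi)+\log n\,\Big(\sum\psi^2\Big)^2 .
\]
For $C_0$ large enough, the first term on the right is absorbed by the left side. Finally $n\le2(p^r)^{\omega_1(n)}$, so $\log n\ll\omega_1(n)\log p^r$.
\end{proof}

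\subsection{Proof of Theorem \ref{thm:semi}}

\begin{proof}
If $4\mid n$, then $\Ec_n=2\Ec_{n/4}$. If a prime $q\equiv3\pmod4$ divides $n$, then $\Ec_n=q\Ec_{n/q^2}$. So in (a) and (b) we may assume that $n$ is reduced.

(a) Let $p^r$ be as above, and $k=\lfloor r/4\rfloor+1$. The set $A_n\setminus A_n'$ consists of the multiples of $p^k$ in $A_n$. If $r=1$ there are none, since $p\mid\mu_1$ would force $p\mid\mu_2$ and $p^2\mid n$. If $r\ge2$, then $2k\le r$, and $A_n\setminus A_n'=p^kA_{n/p^{2k}}$.

Iterate this decomposition until nothing is left, or until the remaining integer has no prime power divisor $\ge C_0$ and so is $O(1)$. We obtain a partition $A_n=B_0\cup\dots\cup B_J$ into symmetric sets, and integers $d_0\mid d_1\mid\dots\mid d_J$. All elements of $B_j$ are divisible by $d_j$, and for $j<J$ none is divisible by $d_{j+1}$. Each $B_j$ either has $O(1)$ elements, or is a dilate of a set $A'_{n'}$, with $n'\mid n$, to which Proposition \ref{prop:energy} applies.

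Let $\psi(a)=|z_a|+|z_{-a}|$. Put $F_j(x)=\sum_{a\in B_j}\psi(a)e(ax)$ and $F=\sum_jF_j$. These functions are real, and the left side of \eqref{eq:L4} is at most $\int_0^1F^4$. We now use an argument of Chang \cite{Chang}. In a quadruple with sum zero, divisibility forces the least index $j$ that occurs to occur at least twice. Thus
\[
\|F\|_{L^4}^4\le6\sum_j\int_0^1F_j^2F^2\le6\|F\|_{L^4}^2\sum_j\|F_j\|_{L^4}^2\ll\|F\|_{L^4}^2\,\omega_1(n)^{1/2}\sum_a\psi(a)^2 ,
\]
which proves \eqref{eq:L4}.

Now take $F(x)=\sum_{\mu\in\Ec_n}e(\mu_1x)$, whose coefficients are at most $2$. Then $|\Mc_4(n)|=\int F^4\ll\omega_1(n)N^2$, and
\[
|\Mc_3(n)|=\int F^3\le\|F\|_{L^2}\|F\|_{L^4}^2\ll\omega_1(n)^{1/2}N^{3/2}.
\]

(b) Here the reduced $n$ is $2$ modulo $4$. All elements of $A_n$ are then odd, and no three have sum zero.

(c) We use a short form of the argument in \cite{BB,CKW}. Let $X$ be large and $y=(\log X)^{20}$. There are $O(X/\log X)$ integers $n\le X$ that have no prime factor above $y$, or are divisible by the square of such a prime. Every other $n\in S\cap[1,X]$ has the form $n=pn'$, with $p>y$, $p\nmid n'$, and $p=\varpi\overline\varpi$ split in $\Z[i]$.

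Up to conjugation, each point of $\Ec_n$ is $\varpi\mu$ with $\mu\in\Ec_{n'}$. A semi-correlation of length $l\in\{3,4\}$ therefore gives
\[
\operatorname{Re}\big(\varpi(\mu^1+\dots+\mu^l)\big)=0,\qquad\mu^j\in\Ec_{n'} .
\]
If $\sum\mu^j\ne0$, the tuple $(\mu^j)$ determines the line through the primitive vector $\varpi$, and hence determines $p$. By the fourth moment bound for the divisor function, the number of $n\le X$ for which this happens is
\[
\ll\sum_{n'\le X/y}N_{n'}^4\ll\frac Xy(\log X)^{15}\ll\frac X{\log X}.
\]
For the remaining $n$ we have $|\Mc_l(n)|\le2^l|\Rc_l(n')|$. Now $|\Rc_4(n')|\ll N^2$, and $\Rc_3(n')$ is empty because $\Q(i)$ contains no primitive cube root of unity. By Landau's theorem $|S\cap[1,X]|\asymp X/\sqrt{\log X}$, so the excluded $n$ have relative density zero.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:quartic}: the second and fourth chaoses}\label{app:quartic}

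\begin{proof}
Write $u=(u_0,u')\in\R\times\R^2$. Expanding $e^{z\cdot u'}$ and integrating in polar coordinates gives
\[
\Psi(0,u)=e^{-u_0^2/2}\Big(1+\frac{|u'|^2}4-\frac{|u'|^4}{64}+O(|u'|^6)\Big).
\]
Thus
\[
\Psi_2(0,u)=\frac{|u'|^2}4-\frac{u_0^2}2,\qquad\Psi_4(0,u)=\frac{u_0^4}8-\frac{u_0^2|u'|^2}8-\frac{|u'|^4}{64}.
\]
For $u=Y(x;\zeta)$ we have
\[
u_0=\sum_{\mu\in\Ec_n}b_\mu e^{\pi i\mu\cdot x},\qquad
u'=i\sqrt{2/n}\sum_{\mu\in\Ec_n}\mu\,b_\mu e^{\pi i\mu\cdot x},
\]
where $b_\mu=b_{-\mu}=-\sgn(\mu_1\mu_2)\,\zeta_{(|\mu_1|,|\mu_2|)}/(2\sqrt m)$, and $b_\mu=0$ on the axes. Put $\Xi_j=\sum b_\mu^j$. Then
\[
\Xi_4=\frac1{4m^2}\sum_{\mu\in\Ec_n^+}\zeta_\mu^4,\qquad
\sum_{\mu,\mu'\in\Ec_n}b_\mu^2b_{\mu'}^2\cos^2(\theta_\mu-\theta_{\mu'})=\frac12\Big(\Xi_2^2+\frac{U^2}m\Big).
\]
The functions $u_0^2$ and $|u'|^2$ are even in each coordinate of $x$, so we may replace integrals over $\Qc$ by averages over $[-1,1]^2$. We get $\int u_0^2=\Xi_2$ and $\int|u'|^2=2\Xi_2$, which proves the first claim.

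The set $\Rc_4(n)$ is the union of three families, one for each way of cancelling in pairs. Any two families meet in the tuples given by one arrangement of $(\mu,\mu,-\mu,-\mu)$, and no tuple lies in all three. Inclusion-exclusion gives
\[
\int u_0^4=3\Xi_2^2-3\Xi_4,\quad\int u_0^2|u'|^2=2\Xi_2^2-2\Xi_4,\quad\int|u'|^4=8\Xi_2^2+\frac{4U^2}m-12\Xi_4 .
\]
Hence $\int\Psi_4(0,u)=(\Xi_4-U^2/m)/16$, as claimed.
\end{proof}

\section{Proof of Lemma \ref{lem:local}: the local identity}\label{app:local}

\begin{proof}
Let $t=t_1t_2t_3t_4$. If one of the terms $\ell(t_it_j)\diamond\ell(t_kt_l)$ or $\epsilon_1\epsilon_2\epsilon_3\epsilon_4\min h_j$ is nonzero, with sign $\sigma$, then $t\equiv\sigma$. So if $t\not\equiv\pm1$, all terms of the identity vanish.

Assume now that $t\equiv\pm1$. By the same remark it suffices to compare absolute values. Put $\beta_j=v(s_j)$ and $\gamma_{ij}=v(c_i+c_j)$, so that $\gamma_{ij}=\gamma_{kl}$ for complementary pairs. By \eqref{eq:ell} and \eqref{eq:pair},
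\[
D_{ij}:=|\ell(t_it_j)|=(\gamma_{ij}-\beta_i-\beta_j)^+ .
\]
By \eqref{eq:four}, we must prove
\begin{equation}\label{eq:target}
\gamma_{12}+\gamma_{13}+\gamma_{14}-\sum_j\beta_j=\sum_{ij|kl}\min(D_{ij},D_{kl})-2\min_jh_j ,
\end{equation}
and the left side equals $|\ell(t)|>0$.

Each point is of one of three types:
\begin{itemize}
\item If $c_j\equiv1$, then $v(t_j)=\beta_j>0$ and $v(1-c_j)=2\beta_j$.
\item If $c_j\equiv-1$, then $v(t_j)=-\beta_j<0$ and $v(1+c_j)=2\beta_j$.
\item Otherwise $v(t_j)=0$ and $v(1\pm c_j)=\beta_j=-h_j$.
\end{itemize}
Since $\sum v(t_j)=0$, either no $c_j$ is congruent to $\pm1$, or we may relabel so that $c_1\equiv1$ and $c_2\equiv-1$. In the latter case $c_4\equiv-c_3$ and $\min h_j=0$. Up to relabelling, three cases remain.

\emph{Case 1: no $c_j$ is congruent to $\pm1$.} All $t_j$ are units, so $D_{ij}=\gamma_{ij}+h_i+h_j$. Order the points so that $h_1\le h_2\le h_3\le h_4$. As $\sum c_j=0$, we have $h_3=h_4$. Then
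\[
\sum_{ij|kl}\min(h_i+h_j,h_k+h_l)=(h_1+h_2)+2(h_1+h_3)=\sum_jh_j+2h_1,
\]
which gives \eqref{eq:target}.

\emph{Case 2: $c_1\equiv1$, $c_2\equiv-1$, and $c_3,c_4\not\equiv\pm1$.} Here $h_3=h_4$, and $\gamma_{13}=\gamma_{14}=\beta_3=\beta_4=-h_3$. Hence $D_{13}=D_{14}=0$. The left side of \eqref{eq:target} is $\gamma_{12}-\beta_1-\beta_2$, and being positive it equals $D_{12}$. Since $D_{34}=\gamma_{12}+2h_3\ge D_{12}$, the right side also equals $D_{12}$.

\emph{Case 3: $c_1\equiv c_3\equiv1$ and $c_2\equiv c_4\equiv-1$.} Here $\gamma_{13}=D_{13}=0$ and $\beta_1+\beta_3=\beta_2+\beta_4$. The equation
\[
(1-c_1)+(1-c_3)=(1+c_2)+(1+c_4)
\]
shows that $\min\beta_j$ is attained at least twice. If it is attained at two indices of the same parity, then all $\beta_j$ are equal. So in any event we may relabel to have $\beta_1=\beta_2\le\beta_3=\beta_4$.

Now $\gamma_{12}=\gamma_{34}\ge2\beta_3$, so $\min(D_{12},D_{34})=\gamma_{12}-2\beta_3$. Also $\gamma_{14}\ge2\beta_1$, with equality if $\beta_1<\beta_3$. Whether or not $\beta_1=\beta_3$, it follows that
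\[
D_{14}=D_{23}=(\gamma_{14}-\beta_1-\beta_3)^+=\gamma_{14}-2\beta_1 .
\]
Adding the two contributions gives \eqref{eq:target}.
\end{proof}

\end{document}
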